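\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\im}[1]{\langle #1\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\LARGE\bf Elliptic Baxterisation and Dilute Models\\[3mm]
with up to Four Kinds of Vacancies}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small\sf
The Baxterisation of the dilute Birman--Wenzl--Murakami algebra is extended to elliptic face weights with several kinds of vacancies. For quasi-periodic weights with the same two poles, four kinds are possible and five are not. All non-degenerate models of this class are determined, up to the factorisation of certain constants. They include new restricted models of every rank, and Grimm's trigonometric solution is a limiting case.}
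\end{quote}

\section{Introduction}

Many solvable lattice models are governed by algebras of tangled strings. The orthogonal and symplectic ones belong to the Birman--Wenzl--Murakami (BWM) algebra \cite{BW,Mu}. To Baxterise such a structure \cite{Jo} is to build from it local operators $R_j(u)$ with
\begin{equation}\label{YBA}
\begin{aligned}
R_j(u)R_{j+1}(u+v)R_j(v)&=R_{j+1}(v)R_j(u+v)R_{j+1}(u),\\
R_j(u)R_k(v)&=R_k(v)R_j(u)\qquad(|j-k|>1).
\end{aligned}
\end{equation}
When these operators act on the paths of a graph, their matrix elements are the weights of a solvable face model \cite{Ba}.

Grimm \cite{Gr} Baxterised a dilute BWM algebra, in which a string may be replaced by a vacancy, and obtained the $D^{(2)}_{n+1}$ models by diluting the $B^{(1)}_n$ ones. In a face model, a vacancy is an unoriented loop at a vertex of the graph. We call every such loop a vacancy, including the zero weight of $B_n$.

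The closest later work is due to Grimm and Warnaar. In \cite{GW1} they gave three series of dilute face models together with elliptic weights, extending the dilute A models \cite{WNS,Wa}. In \cite{GW2} they found a trigonometric Baxterisation of the two-colour BWM algebra, and reported that they could not get beyond two colours. These models, like those of Jimbo, Miwa and Okado \cite{JMO} and of Kuniba \cite{Ku}, have at most two vacancies at a vertex. Graded trigonometric versions were studied in \cite{GM}.

General twist constructions of dynamical $R$ matrices are also known \cite{ESS,ZG}. Explicit elliptic weights which mix face and vertex variables were obtained for $SL(N)$ in \cite{LOSZ}. Recent work on the elliptic side includes the Hopf algebras of the Jimbo--Miwa--Okado models \cite{AF} and a Baxterisation of a coupled Temperley--Lieb algebra by eight-vertex weights \cite{Fus}.

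Here we determine how far dilution can be carried with elliptic weights. We give one formula for a face operator with up to four kinds of vacancies, one for each half period, and prove that it satisfies (\ref{YBA}). We also prove a converse, which includes the bound four. To our knowledge the converse is new, as are the face models with three and four vacancies.

Two of our tools are borrowed. A vertex is encoded by a function whose poles are the allowed steps. This is an elliptic version of Nazarov's generating function for the Brauer algebra \cite{Na}, see also \cite{BB,AMR}. The use of quasi-periodicity to prove star--triangle relations follows \cite{JMO}.

Sec.~2 recalls the trigonometric solution in a form suited to our purpose. The graphs are introduced in Sec.~3. Sec.~4 contains the Baxterisation and its converse, and Sec.~5 the explicit models and the critical limit. Open questions are collected in Sec.~6.

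\section{Dilute BWM Algebra}

Give colour 1 to strings and colour 2 to vacancies. The dilute BWM algebra \cite{Gr} has two-site projectors $p^{ab}$, monoids $e^{ab}$, mixed braids $b^{12},b^{21}$, and braids $b^\pm$ of colour 1. We suppress the site index. Diagrams are identified under regular isotopy, mixed crossings have no over or under strand, and colour 2 is trivial. One has
\begin{equation}\label{skein}
b^+-b^-=2i\sin\pi\eta\,(p^{11}-e^{11}).
\end{equation}
A twist of colour 1 gives a factor $e^{2\pi i\lambda}$, and a closed loop gives $1-\sin2\pi\lambda/\sin\pi\eta$.

Take the solution of \cite{Gr} with its parameters $\sigma,\tau,z$ equal to $e^{-i\pi\eta},e^{i\pi\lambda},e^{i\pi u}$ and with both free signs positive. After multiplication by $\sin\pi\lambda/(\sin\pi u\,\sin\pi(\lambda-u))$ it becomes
\begin{equation}\label{trig}
\begin{aligned}
&\cot\pi u\,(p^{11}+p^{22})+\cot\pi(\lambda-u)\,(e^{11}+p^{22})+H\\
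&\qquad+\frac{p^{12}+p^{21}}{\sin\pi u}
+\frac{e^{12}+e^{21}}{\sin\pi(\lambda-u)}
+\frac{b^{12}+b^{21}+p^{22}}{\sin\pi\eta},
\end{aligned}
\end{equation}
where $H=(b^++b^-)/(2\sin\pi\eta)$.

Modulo integers there are two simple poles. The residue at $u=0$ is proportional to the identity, and the residue at $u=\lambda$ to the total monoid $\sum e^{ab}$. We shall keep this structure and replace the trigonometric functions by functions on a torus.

\section{Dilute Height Graphs}

Let $\Lambda=\Z+\tau\Z$ with $\operatorname{Im}\tau>0$, and let $\Gamma=\C/\Lambda$. The four points with $2\omega=0$ form the set $\Omega\subset\Gamma$. With $\theta(u)=\vartheta_1(\pi u|\tau)$ and $\im{x}=\operatorname{Im}x/\operatorname{Im}\tau$, put
\[
\zeta=\frac{\theta'}{\theta},\qquad
\phi(x,u)=\frac{\theta'(0)\theta(x+u)}{\theta(x)\theta(u)},\qquad
\Phi(x,u)=e^{2\pi i\im{x}u}\phi(x,u).
\]
The function $\phi$ has period 1 in $x$, and $\phi(x+\tau,u)=e^{-2\pi iu}\phi(x,u)$. Hence $\Phi$ depends only on the class of $x$ in $\Gamma$. We use the standard formulae $\phi(t,u)=1/t+\zeta(u)+O(t)$ and
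\begin{equation}\label{Phi}
\Phi(-x,-u)=-\Phi(x,u),\qquad \Phi(x,u)\Phi(x,-u)=\wp(x)-\wp(u).
\end{equation}

A meromorphic function of $u$ has \emph{type} $x\in\Gamma$ if the shifts by $1$ and $\tau$ multiply it by $e^{2\pi i\im{x}}$ and $e^{2\pi i(\im{x}\tau-x)}$. Types add under multiplication, and $\Phi(x,\cdot)$ has type $x$. Both multipliers have modulus one, so Liouville's theorem gives:
\begin{quote}
(L) An entire function of type $x$ is constant, and is zero if $x\ne0$.
\end{quote}

Fix $\eta,\lambda\in\C$ with $2\eta,2\lambda\notin\Lambda$, and put
\[
\psi(y)=\wp(\eta)-\wp(y)=\text{const}\cdot\frac{\theta(y+\eta)\theta(y-\eta)}{\theta(y)^2}.
\]
Its zeros $\pm\eta$ are simple. Let $V$ be the space of meromorphic functions with $F(y+1)=F(y)$ and $F(y+\tau)=e^{4\pi i\lambda}F(y)$. By (L), applied to $e^{-4\pi i\im{\lambda}y}F(y)$, the only entire function in $V$ is zero. The normalised residue $\res_xF=e^{-4\pi i\lambda\im{x}}\Res_xF$ depends only on $x\in\Gamma$.

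A \emph{height} is a function $F\in V$ with
\begin{equation}\label{height}
F(y)F(-y)=\psi(2y).
\end{equation}
For $\omega\in\Omega$, the function $G(t)=e^{-4\pi i\lambda\im{\omega}}F(\omega+t)$ obeys $G(t)G(-t)=\psi(2t)$. Therefore
\begin{equation}\label{G}
G(t)=\pm\frac1{2t}+\kappa(\omega)+O(t),
\end{equation}
which defines $\kappa(\omega)$. At a simple pole $x\notin\Omega$, Eq.~(\ref{height}) gives
\begin{equation}\label{zero}
F(-x)=0,\qquad F'(-x)\Res_xF=-\psi(2x).
\end{equation}
The height is \emph{regular} if each pole $x\notin\Omega$ is simple and has $2x\ne\pm\eta$ in $\Gamma$. We set
\[
\gamma(x)=\res_xF\quad(x\notin\Omega),\qquad
\gamma(\omega)=\res_\omega F+\tfrac12\in\{0,1\}\quad(\omega\in\Omega).
\]
The points $x\in\Gamma$ with $\gamma(x)\neq0$ are the \emph{steps}, and the steps in $\Omega$ are the \emph{vacancies}. By (\ref{zero}), steps $x,z$ of one height satisfy $x+z\neq0$ unless $x=z\in\Omega$.

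We label heights by letters and write $F_a,\gamma_a,\kappa_a$. The step $x$ leads from $a$ to the height $a+x$ defined by
\begin{equation}\label{step}
F_{a+x}=F_af_x,\qquad f_x(y)=\frac{\psi(y+x)}{\psi(y-x)}.
\end{equation}
This is a height because $f_x$ is elliptic and $f_x(y)f_x(-y)=1$. Note that $f_xf_{-x}=1$. Also $f_\omega=1$, so vacancies are loops.

A \emph{height graph} is a set of regular heights which is closed under steps. A path in it is specified by its initial height and its sequence of steps.

\begin{lemma}\label{paths}
The following hold in a height graph.
\begin{enumerate}
\item[(i)] If $x$ is a step at $a$, then $\gamma_a(x)\gamma_{a+x}(-x)=1$.
\item[(ii)] Let $(x,y)$ be a path from $a$ with $x+y\ne0$. Then $x\neq y$, and $(y,x)$ is a path from $a$ if and only if $x-y\ne\pm\eta$. In that case also $x+y\neq\pm\eta$, and
\begin{equation}\label{shift}
\gamma_{a+y}(x)=\gamma_a(x)\,\psi(x+y)/\psi(x-y).
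\end{equation}
\item[(iii)] If $(x,y,x)$ is a path, then $2x=0$ or $x+y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear for vacancies. For other steps, take the residue at $t=0$ of
\begin{equation}\label{back}
F_{a+x}(-x+t)=\frac{\psi(2x-2t)}{\psi(2x-t)}\,\frac{\psi(t)}{F_a(x-t)}.
\end{equation}

For (ii), observe that $f_z(\omega+t)=\psi(\omega+z+t)/\psi(\omega+z-t)$. Thus $f_z(\omega)=-1$ if $z-\omega=\pm\eta$, and $f_z(\omega)=1$ otherwise. By (\ref{G}), a step $z$ creates or destroys the vacancy $\omega$ exactly when $z-\omega=\pm\eta$. This proves (ii) when $x$ or $y$ lies in $\Omega$.

Let now $x,y\notin\Omega$. By (i) and (\ref{zero}), $F_{a+x}$ vanishes at $x$, so $y\neq x$. The conditions $x+y=\pm\eta$ and $x-y=\pm\eta$ cannot both hold, as that would give $2x=0$ or $2y=0$. Under the first, $F_a=F_{a+x}/f_x$ would have a double pole at $y$, which is excluded. Under the second, $F_a$ is finite at $y$, so $y$ is not a step at $a$. If neither holds, $f_x(y)$ and $f_y(x)$ are finite and non-zero. Then $(y,x)$ is a path and (\ref{shift}) follows.

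For (iii), let $2x\ne0$ and $x+y\ne0$. At the point $x$, the function $F_{a+x}$ has a zero and $f_y$ has at most a simple pole. So $x$ is not a step at $a+x+y$.
\end{proof}

We need non-zero constants $\alpha_a(x),\beta_a(x)$ for each step, and $s(x,y)$ whenever $(x,y)$ and $(y,x)$ are paths from one height $a$ with $x+y\neq0$. They are to satisfy
\begin{gather}
\alpha_a(x)\beta_a(x)=\gamma_a(x),\qquad
\alpha_a(x)\beta_{a+x}(-x)=1,\label{g1}\\
s(x,y)s(y,x)=\psi(x-y),\qquad
\alpha_a(x)s(y,-x)=\alpha_{a+y}(x)s(x,y).\label{g2}
\end{gather}
The customary symmetric square roots leave signs to be settled, so we make a different choice. Let $\Gamma_+$ contain exactly one element $|x|$ of each set $\{x,-x\}$; in particular $\Omega\subset\Gamma_+$. For each unordered pair $\{|x|,|y|\}$ of distinct points, fix a square root $r$ of $\psi(|x|-|y|)$. Put
\[
(\alpha,\beta)=\begin{cases}(1,\gamma)&x\in\Gamma_+\\(\gamma,1)&x\notin\Gamma_+\end{cases}
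\qquad
s(x,y)=\begin{cases}\psi(x-y)/r&x\notin\Gamma_+,\ y\in\Gamma_+\\ r&\text{otherwise.}\end{cases}
\]
Then (\ref{g1}) follows from Lemma~\ref{paths}(i), and the first relation in (\ref{g2}) is immediate. For the second, compute $s(y,-x)/s(x,y)$. It is 1 if $x\in\Gamma_+$. If $x\notin\Gamma_+$, it is $r^2/\psi(x-y)$ for $y\in\Gamma_+$ and $\psi(x+y)/r^2$ for $y\notin\Gamma_+$. Both equal $\psi(x+y)/\psi(x-y)$, as (\ref{shift}) requires.

Finally we define caps and cups on the span of all paths:
\[
C\ket{x,y}=\delta_{x+y,0}\,\alpha_a(x)\ket{\ },\qquad
U\ket{\ }=\sum_z\beta_a(z)\ket{z,-z}.
\]
Here $a$ is the height at which the displayed part of the path begins, and $z$ runs over its steps. A subscript $j$ means that steps $j$ and $j+1$ are removed or inserted. By (\ref{g1}),
\begin{equation}\label{zig}
C_jU_{j+1}=C_{j+1}U_j=1.
\end{equation}
The total monoid is $E_j=U_jC_j$.

\section{Elliptic Baxterisation}

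On two-step paths starting at $a$, define
\begin{equation}\label{R1}
\begin{aligned}
R(u)\ket{x,y}&=\Phi(y-x,u)\ket{x,y}+s(x,y)\ket{y,x}\qquad(x+y\ne0),\\
R(u)\ket{x,-x}&=\sum_zR_{zx}(u)\ket{z,-z}.
\end{aligned}
\end{equation}
The exchange term $s(x,y)\ket{y,x}$ is omitted when $x-y=\pm\eta$. The entries in the second line are
\begin{equation}\label{R2}
R_{zx}(u)=\begin{cases}
\zeta(u)+\zeta(\lambda-u)+\kappa_a(x)&z=x\in\Omega,\\[1mm]
\delta_{zx}\Phi(-2x,u)+\beta_a(z)\alpha_a(x)\Phi(x+z,\lambda-u)&\text{otherwise.}
\end{cases}
\end{equation}
Let $R_j(u)$ act in this way on steps $j$ and $j+1$.

\begin{theorem}\label{main}
On every height graph the operators $R_j(u)$ satisfy the Yang--Baxter algebra (\ref{YBA}). They have the following properties.
\begin{enumerate}
\item[(P1)] The entry $(x,y)\to(x',y')$ has type $y-x'$, and vanishes unless $x+y=x'+y'$.
\item[(P2)] Modulo $\Lambda$ the only poles are at $0$ and $\lambda$, where $R(u)=1/u+O(1)$ and $R(u)=E/(\lambda-u)+O(1)$.
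\item[(P3)] Crossing: $C_1R_2(u)=C_2R_1(\lambda-u)$ and $R_2(u)U_1=R_1(\lambda-u)U_2$.
\item[(P4)] Inversion: $R(u)R(-u)=\psi(u)$.
\end{enumerate}
\end{theorem}

Multiplication by $\theta(u)\theta(\lambda-u)/(\theta'(0)\theta(\lambda))$ gives entire weights, which reduce to the identity at $u=0$ and to $E$ at $u=\lambda$. Properties (P1) and (P2) can be read off from the definition. We prove the rest in turn.

\subsection*{Crossing}

Write $W_a$ for the entries of $R$ at height $a$. The first identity in (P3), taken from $\ket{x_1,x_2,x_3}$ to $\ket{y}$, reads
\begin{equation}\label{rot}
\begin{aligned}
&\alpha_a(x_1)\,W_{a+x_1}(x_2,x_3\to-x_1,y\,|\,u)\\
&\qquad=\alpha_{a+y}(-x_3)\,W_a(x_1,x_2\to y,-x_3\,|\,\lambda-u).
\end{aligned}
\end{equation}
If all four steps are the same vacancy, this is the symmetry of the first line of (\ref{R2}). Otherwise each side is a sum of identity, monoid and exchange terms, which match as follows.

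For $x_2=-x_1$ and $y=x_3$, the identity term on the left and the monoid term on the right both equal $\alpha_a(x_1)\Phi(x_1+x_3,u)$, by (\ref{g1}). For $x_3=-x_2$ and $y=x_1$, the monoid term on the left and the identity term on the right both equal $\alpha_{a+x_1}(x_2)\Phi(x_2-x_1,\lambda-u)$. Exchange terms occur on either side exactly when $x_3=-x_1$ and $y=x_2\ne\pm x_1$, and they agree by (\ref{g2}).

The second identity in (P3) reduces to (\ref{rot}) on substituting $\beta_a(x)=1/\alpha_{a+x}(-x)$.

\subsection*{Inversion}

For $x+y\neq0$, Eqs.~(\ref{Phi}) and (\ref{g2}) give
\[
R(u)R(-u)\ket{x,y}=\big(\wp(x-y)-\wp(u)+\psi(x-y)\big)\ket{x,y}=\psi(u)\ket{x,y}.
\]
This includes the case $x-y=\pm\eta$, where $\psi(x-y)=0$. The remaining block is covered by the next lemma with $c_0=\wp(\eta)$.

\begin{lemma}\label{inv}
Let $F\in V$ have only simple poles, and let $F(y)F(-y)=c_0-\wp(2y)$ for a constant $c_0$. Define its steps, $\gamma$ and $\kappa$ as in Sec.~3, and let $\alpha\beta=\gamma$. Then the matrix (\ref{R2}) satisfies $R(u)R(-u)=c_0-\wp(u)$.
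\end{lemma}

\begin{proof}
Eqs.~(\ref{G}) and (\ref{zero}) remain valid with $c_0$ in place of $\wp(\eta)$. After a diagonal conjugation we may take $\alpha=1$ and $\beta=\gamma$.

Suppose first that there are no vacancies. The function $N(y)=\phi(2y,-\lambda)$ lies in $V$. Its poles are the points of $\Omega$, with $\res_\omega N=\frac12$. Hence the poles of $F+N$ are the steps $w$, with normalised residues $\gamma(w)$. Fix representatives of the steps in $\C$ and put
\[
K(y)=\phi(z+y,\lambda-u)\,\phi(y+x,\lambda+u).
\]
Multiplying out, the $(z,x)$ entry of $R(u)R(-u)$ is
\begin{equation}\label{entry}
\delta_{zx}\big(\wp(2x)-\wp(u)\big)
+\gamma(z)\,e^{2\pi i[\im{z}(\lambda-u)+\im{x}(\lambda+u)]}
\Big(J+\sum_w\Res_w(F+N)K\Big),
\end{equation}
where
\[
J=\phi(-2z,u)\phi(x+z,\lambda+u)+\phi(-2x,-u)\phi(x+z,\lambda-u).
\]
For $z\ne x$ we have
\[
J=N(-z)\phi(x-z,\lambda+u)+N(-x)\phi(z-x,\lambda-u).
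\]
Indeed, the two sides have equal residues at $u=0,\pm\lambda$. Their difference, multiplied by $e^{2\pi i\im{x-z}u}$, is therefore entire of type $x-z$, and (L) applies.

Thus $J$ is the sum of the residues of $NK$ at the poles $-z,-x$ of $K$. This statement does not involve $F$, and extends to $z=x$ by continuity. Since $(F+N)K$ is elliptic, the last bracket in (\ref{entry}) equals minus the sum of the residues of $FK$ at the poles of $K$. By (\ref{zero}) the bracket is $0$ for $z\neq x$ and $-F'(-x)$ for $z=x$. In the second case (\ref{entry}) becomes
\[
\wp(2x)-\wp(u)-F'(-x)\Res_xF=c_0-\wp(u).
\]

We now use induction on the number of vacancies, for all $\lambda$ at once. Let $\omega$ be a vacancy. For small real $\epsilon\ne0$, put
\[
F^\epsilon(y)=e^{-4\pi i\epsilon\im{\omega}}\,
\frac{\theta(y-\omega+\epsilon)}{\theta(y-\omega-\epsilon)}\,F(y).
\]
This function satisfies the hypotheses with the same $c_0$ and with $\lambda-\epsilon$ in place of $\lambda$. The function $G$ at $\omega$ is replaced by $G(t)\theta(t+\epsilon)/\theta(t-\epsilon)$. So $\omega$ is no longer a vacancy, and there is a new step $\omega+\epsilon$ with $\gamma=1+2\epsilon\kappa(\omega)+O(\epsilon^2)$. The other steps are unchanged. The diagonal entry of the new step is
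\[
\phi(-2\epsilon,u)+\gamma\,\phi(2\epsilon,\lambda-\epsilon-u)
=\zeta(u)+\zeta(\lambda-u)+\kappa(\omega)+O(\epsilon).
\]
All other entries are continuous at $\epsilon=0$. The claim for $F$ follows from the claim for $F^\epsilon$.
\end{proof}

\subsection*{Yang--Baxter equation}

The operator $R_j$ preserves the heights before step $j$ and after step $j+1$, so the second line of (\ref{YBA}) is clear. For the first, work on the finitely many three-step paths from a height $a$. Put
\[
A=R_1(u)R_2(u+v)R_1(v),\qquad B=R_2(v)R_1(u+v)R_2(u),\qquad D=A-B.
\]
By (P1), the entry $(x_1,x_2,x_3)\to(y_1,y_2,y_3)$ of $A$, and that of $B$, has type $x_3-y_1$ in $u$ and type $y_3-x_1$ in $v$.

For generic $v$, the poles in $u$ are at most simple and lie at $0$, $-v$, $\lambda$ and $\lambda-v$. At the first two, $A$ and $B$ have the common residues $R_2(v)R_1(v)$ and $\psi(v)$. At the last two their residues agree because (P3) and (P4) give
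\begin{gather*}
U_1C_1R_2(\lambda+v)R_1(v)=\psi(v)\,U_1C_2=R_2(v)R_1(\lambda+v)U_2C_2,\\
R_1(\lambda-v)U_2\,C_2R_1(v)=R_2(v)U_1\,C_1R_2(\lambda-v).
\end{gather*}
So $D$ is entire in $u$. The same argument with $1\leftrightarrow2$ and $u\leftrightarrow v$ shows that it is entire in $v$. By (L), $D$ is constant, and it sends each path to a multiple of the path with the same steps in the opposite order.

Let $\bar A=A(-v,-u)$ and $\bar B=B(-v,-u)$. Then $\bar A-\bar B=D$ as well, and $A\bar A=B\bar B=\psi(u)\psi(v)\psi(u+v)$. Hence
\[
AD+D\bar B=A(\bar A-\bar B)+(A-B)\bar B=0.
\]
Since $2\lambda\notin\Lambda$, the operator $\bar B$ has no pole along $u+v=\lambda$. The residue there gives $R_1(\lambda-v)U_2C_2R_1(v)D=0$. By (P4) and (\ref{zig}),
\begin{equation}\label{kill}
C_2R_1(v)D=0 .
\end{equation}

Suppose that $D\ket{x_3,x_2,x_1}=d\ket{x_1,x_2,x_3}$ with $d\ne0$. The residues of (\ref{kill}) at $v=0$ and $v=\lambda$ give $C_2D=C_1D=0$. Thus $x_2+x_3\ne0$ and $x_1+x_2\ne0$.

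Both $x_1$ and $x_3$ are steps at $a$. If $x_1+x_3=0$, they are the same vacancy, and $(x_2,x_1)$ is a path from $a$. Then $C_2R_1(v)\ket{x_1,x_2,x_1}=s(x_1,x_2)\ket{x_2}\neq0$, contrary to (\ref{kill}).

So no two of the $x_i$ add up to zero, and by Lemma~\ref{paths}(ii),(iii) they are distinct. Only the first line of (\ref{R1}) then acts, and reversing the order takes three exchanges. If some difference $x_i-x_j$ equals $\pm\eta$, the relevant entry vanishes in both $A$ and $B$. Otherwise it equals $s(x_3,x_2)s(x_3,x_1)s(x_2,x_1)$ in both. Hence $d=0$, a contradiction. Therefore $D=0$, and Theorem~\ref{main} is proved. \qed

\subsection*{The converse}

Consider now any graph in which a finite, non-zero number of directed edges leave each vertex. Each edge $p$ has a reverse $\bar p$ and a label $x(p)=-x(\bar p)\in\Gamma$. A vacancy is an edge with $\bar p=p$. Non-zero numbers $\alpha_p,\beta_p$ with $\alpha_p\beta_{\bar p}=1$ define caps and cups on the paths $(p,\bar p)$. Let $R(u)$ be a meromorphic operator on two-step paths which preserves their end points.

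We call the labelling \emph{non-degenerate} if only vacancies have labels in $\Omega$, and two different edges leaving a vertex never have equal or opposite labels. Height graphs are non-degenerate.

\begin{theorem}\label{conv}
(a) If (P1) and (P2) hold, every vertex has at most four vacancies.

(b) Suppose that (P1)--(P4) hold and the labelling is non-degenerate. Then each vertex $a$ carries a regular height $F_a$ whose steps are the labels of the edges leaving $a$, with $\gamma=\alpha\beta$. Eq.~(\ref{step}) holds along every edge. The operator $R$ has the form (\ref{R1}), (\ref{R2}), with exchange weights that may depend on the vertex and satisfy $s_a(x,y)s_a(y,x)=\psi(x-y)$.
\end{theorem}

\begin{proof}
(a) The label of a vacancy lies in $\Omega$. If two vacancies $p\ne q$ at a vertex had the same label, the entry $(p,q)\to(p,q)$ would be an elliptic function with a single simple pole. No such function exists.

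(b) Name the edges by their labels and put $\gamma=\alpha\beta$. By (L), an entry of non-zero type is fixed by its poles, and an entry of type zero is fixed up to a constant. A path $(x,x)$ with $2x\ne0$ is excluded as in (a). Hence $R$ has the form (\ref{R1}), (\ref{R2}), with some constants $s_a(x,y)$ and $\kappa_a(\omega)$.

For a path $(x,y)$ with $x+y\neq0$, the diagonal entry of (P4) gives
\[
s_a(x,y)s_a(y,x)=\psi(x-y).
\]
The left side is read as zero if there is no path $(y,x)$ with the same end points. In particular, that path exists whenever $\psi(x-y)\ne0$.

At a vertex $a$, define $F=F_a\in V$ by
\[
F(y)=\sum_z\gamma(z)e^{4\pi i\lambda\im{z}}\phi(y-z,-2\lambda)-\phi(2y,-\lambda),
\]
where $z$ runs over the outgoing edges. Equivalently,
\begin{equation}\label{Fsum}
-e^{4\pi i\lambda\im{y}}F(-y)=\Phi(-2y,-\lambda)+\sum_z\gamma(z)\Phi(y+z,2\lambda).
\end{equation}
The residue of (P4) at $u=\lambda$ gives $CR(-\lambda)=0$, that is, $\sum_z\alpha(z)R_{zx}(-\lambda)=0$. For $x\notin\Omega$ this says $F(-x)=0$. For a vacancy $\omega$ it says
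\begin{equation}\label{kappa}
\kappa_a(\omega)=\zeta(\lambda)-\zeta(2\lambda)-\sum_{z\ne\omega}\gamma(z)\Phi(\omega+z,2\lambda).
\end{equation}
Expanding (\ref{Fsum}) at $y=\omega+t$, with $t$ real, shows that this number is the constant term in (\ref{G}).

The even elliptic function $F(y)F(-y)+\wp(2y)$ therefore has no poles outside $\Omega$. On $\Omega$ its double poles cancel because $\res_\omega F=\pm\frac12$, and simple poles are excluded by evenness. So it is a constant $c_0$. Lemma~\ref{inv} and (P4) give $c_0=\wp(\eta)$. Thus $F_a$ is a height.

Next let $x\notin\Omega$ be an edge from $a$ to $b$, and consider
\[
\Delta(y)=F_b(y)\psi(y-x)-F_a(y)\psi(y+x)\in V.
\]
Its poles are at most simple, since $F_b(x)=F_a(-x)=0$. Reversing the edge only changes its sign. Put $\rho=\Res_xF_a$. The relation $\gamma_p\gamma_{\bar p}=1$ gives $\Res_{-x}F_b=1/\rho$. By (\ref{zero}) at $b$,
\[
\Res_x\Delta=-F_b'(x)-\rho\,\psi(2x)=0,
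\]
and likewise at $-x$. At $y\ne\pm x$ we have
\[
\res_y\Delta=\gamma_b(y)\psi(y-x)-\gamma_a(y)\psi(y+x),
\]
with $\gamma=0$ for absent edges.

If the two terms are not both zero, we may assume by symmetry that the first is non-zero. Then $(x,y)$ is a path from $a$ with $\psi(x-y)\ne0$. So there is a path $(y,x)$ with the same end points, through a vertex $c$. Two instances of (\ref{rot}) for this square give
\[
\alpha_a(y)s_c(x,-y)=\alpha_b(y)s_a(y,x),\qquad
\beta_a(y)s_c(-y,x)=\beta_b(y)s_a(x,y).
\]
Their product is $\gamma_a(y)\psi(x+y)=\gamma_b(y)\psi(x-y)$. Hence $\Delta$ is entire and vanishes, which is (\ref{step}).

Finally, if $2x=\pm\eta$, Eq.~(\ref{back}) would give $\Res_{-x}F_b=2/\rho$ instead of $1/\rho$. So the heights are regular.
\end{proof}

\section{Models with up to Four Vacancies}

We first solve (\ref{height}). Let $\theta_\omega$ be the Jacobi function $\vartheta_r(\pi y|\tau)$ which vanishes at $\omega$. Thus $r=1,2,3,4$ correspond to $\omega=0,\frac12,\frac{1+\tau}2,\frac\tau2$. Choose a subset $T\subset\Omega$, a finite list $P$ of complex numbers outside $\frac12\Lambda$, a sign $\sigma$, and integers $l,m$. With $h=\prod_{\omega\in T}\theta_\omega$, put
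\begin{gather}
F(y)=-\sigma e^{2\pi imy}\,\phi(2y,-\eta)\,\frac{h(y+\eta/2)}{h(y-\eta/2)}
\prod_{x\in P}\frac{\theta(y+x)}{\theta(y-x)},\label{F}\\
2\lambda=(2-|T|)\eta-2\sum_{x\in P}x+l+m\tau .\label{lam}
\end{gather}
As always we require $2\lambda\notin\Lambda$.

\begin{lemma}\label{all}
The function (\ref{F}) is a height, and every regular height has this form. Let $Z$ be the set of $\omega=(j_1+j_2\tau)/2$ with $\sigma(-1)^{j_1m+j_2l}=-1$. The set of vacancies is the symmetric difference $S=T\triangle Z$ if $|P|$ is even, and $S=T\triangle Z\triangle\{0\}$ if $|P|$ is odd.
\end{lemma}

\begin{proof}
Eq.~(\ref{lam}) says that $F\in V$. We have $\phi(2y,-\eta)\phi(-2y,-\eta)=\psi(2y)$, and the other factors are inverted by $y\to-y$. So $F$ is a height.

The factor $\phi(2y,-\eta)h(y+\eta/2)/h(y-\eta/2)$ has poles only on $\Omega$. Its zeros are $\omega-\eta/2$ for $\omega\in T$ and $\omega+\eta/2$ for $\omega\notin T$. A regular height vanishes at exactly one point of each pair $\omega\pm\eta/2$, which determines $T$. Let $P$ represent its poles outside $\Omega$. Dividing the height by all the theta quotients in (\ref{F}) leaves a function without zeros or poles, with period 1 and a constant multiplier under $\tau$. This function is a constant times $e^{2\pi imy}$, and the constant is $\pm1$ by (\ref{height}).

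To find the vacancies, use $\theta_{\omega'}(\omega+x)=\pm e^{-2\pi ij_2x}\theta_{\omega'}(\omega-x)$, where the sign is negative exactly for $\omega'=\omega$. Also $\Res_\omega\phi(2y,-\eta)=\frac12e^{2\pi ij_2\eta}$. With (\ref{lam}), these give
\[
2\res_\omega F=-\sigma(-1)^{j_1m+j_2l}\,(-1)^{|T\cap\{\omega\}|}\,(-1)^{|P|\delta_{\omega,0}},
\]
and $\omega$ is a vacancy when this equals $+1$.
\end{proof}

As $\sigma=\pm1$ and $l,m\in\{0,1\}$ vary, $Z$ runs through all eight subsets of $\Omega$ of even size.

\subsection*{Unrestricted models}

Let $\eta_1,\dots,\eta_n\in\{\eta,-\eta\}$, and let $P$ consist of the $2n$ numbers $\pm a_i+\eta_i/2$. Assume that $2a_i$ and $a_i\pm a_j$ ($i\neq j$) lie outside $\Lambda+\Z\eta$. Then (\ref{F}) is regular, and its steps are $P\cup S$.

With $x=a_i+\eta_i/2$, the two factors of (\ref{F}) which contain $a_i$ are
\[
\frac{\theta(y+x)\,\theta(y-x+\eta_i)}{\theta(y-x)\,\theta(y+x-\eta_i)}.
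\]
This expression is even in $a_i$, and the shift $a_i\to a_i+\eta_i$ multiplies it by $f_x(y)$. So the steps in $P$ act by $a_i\to a_i\pm\eta_i$. We obtain a height graph on $\Z^n$ with $|S|$ loops at each vertex.

Theorem~\ref{main} thus gives \emph{an elliptic face model of rank $n$ for every pair of subsets $S,T\subset\Omega$ with $|S|\equiv|T|\pmod2$.} Unequal signs of the $\eta_i$ give graded versions of these models.

Suppose that all $\eta_i=\eta$. Write $a_{-i}=-a_i$ and $x_\mu=a_\mu+\eta/2$ for $\mu=\pm1,\dots,\pm n$. Then $2\lambda=(2-2n-|T|)\eta+l+m\tau$, and
\begin{equation}\label{gam}
\gamma(x_\mu)=\sigma e^{2\pi imx_\mu-4\pi i\lambda\im{x_\mu}}\,
\frac{h(a_\mu+\eta)}{h(a_\mu)}
\prod_{\nu\ne\pm\mu}\frac{\theta(a_\mu-a_\nu+\eta)}{\theta(a_\mu-a_\nu)} .
\end{equation}
Together with (\ref{kappa}), this makes all weights explicit.

The known series occupy the following places. Half periods are named by the index $r$ of $\vartheta_r$.
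\begin{center}
\begin{tabular}{llll}
\hline
series & $T$ & $S$ & $2\lambda$\\ \hline
$D^{(1)}_n$ \cite{JMO} & $\emptyset$ & $\emptyset$ & $-(2n-2)\eta$\\
$B^{(1)}_n$ \cite{JMO} & 1 & 1 & $-(2n-1)\eta$\\
$C^{(1)}_n$ \cite{JMO} & 1,2,3,4 & $\emptyset$ & $-(2n+2)\eta$\\
$A^{(2)}_{2n-1}$ \cite{Ku} & 1,2 & $\emptyset$ & $1-2n\eta$\\
$A^{(2)}_{2n}$ \cite{Ku} & 1,3,4 & 1 & $1-(2n+1)\eta$\\
dilute $B_n$, that is $D^{(2)}_{n+1}$ \cite{GW1} & 1,4 & 1,4 & $-2n\eta$\\
dilute $C_n$ \cite{WNS,Wa,GW1} & 1,2,3 & 4 & $-(2n+1)\eta$\\
dilute $D_n$ \cite{GW1} & 4 & 4 & $-(2n-1)\eta$\\ \hline
\end{tabular}
\end{center}
For real $a_i$ and $\eta$, the first five rows give the weights listed in \cite{BFKZ}, where $\gamma$ and $\psi$ are split into square roots. The last three rows are identified by their steps and crossing parameters, and we claim no novelty for them.

The table contains six of the thirteen possible pairs $(|S|,|T|)$. For $n\geq1$ we know of no earlier weights for the other seven,
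\[
(2,0),\ (2,4),\ (3,1),\ (3,3),\ (4,0),\ (4,2),\ (4,4).
\]
The last three show that the bound in Theorem~\ref{conv}(a) is attained in every rank.

\subsection*{Restricted models}

Let $n\geq1$, let $L\ge n+2$ be an integer, and take all $\eta_i=\eta=1/(2L)$. Suppose that $T$ contains $0$ and $\frac12$. Then $2\lambda\notin\Lambda$, because $0<2n+|T|-2<2L$. Put $a_i=k_i\eta$, with integers
\begin{equation}\label{alcove}
L>k_1>\dots>k_n>0,
\end{equation}
and write $k_{-i}=-k_i$.

The points $x_\mu=(k_\mu+\frac12)\eta$ are distinct in $\Gamma$ and lie outside $\Omega$. The pole of (\ref{F}) at $x_\mu$ is cancelled exactly when $k_\mu+1$ equals $0$, $L$ or some $k_\nu$. These are the cases in which the step would leave the region (\ref{alcove}). The condition $2x_\mu=\pm\eta$ means that $L$ divides $k_\mu$ or $k_\mu+1$, which is not so for any remaining pole. Hence (\ref{alcove}) defines a finite height graph.

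Since $|T|$ may be even or odd, \emph{every subset $S\subset\Omega$ is the set of vacancies of an elliptic restricted model on (\ref{alcove}).}

For $n=1$ the graph is the Dynkin diagram $A_{L-1}$ with $|S|$ loops at each node. For example, $T=S=\Omega$ gives four loops, with $\lambda=-2\eta$ and
\[
\gamma\big((\pm k+\tfrac12)\eta\big)=\theta\big(2(k\pm1)\eta\big)\big/\theta(2k\eta).
\]

\subsection*{Free crossing parameter}

In (\ref{trig}), $\eta$ and $\lambda$ are independent. This freedom persists for elliptic weights. Assume that no non-zero multiple of $\eta$ lies in $\Lambda$, and let $2\xi\notin\Lambda+\Z\eta$. Give the box in row $i$ and column $j$ of a Young diagram $Y$ the value $x=\xi+(j-i)\eta$. Let $P$ consist of the values of the addable boxes and the negatives of the values of the removable ones. Then $|P|$ is odd, $\sum_{x\in P}x=\xi$, and (\ref{F}) is a regular height $F_Y$.

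Telescoping along the rows gives
\[
\theta(y-\xi)\prod_{\text{boxes}}\frac{\theta(y-x-\eta)\theta(y-x+\eta)}{\theta(y-x)^2}
=\frac{\prod_{\text{addable}}\theta(y-x)}{\prod_{\text{removable}}\theta(y-x)} .
\]
Dividing this identity at $-y$ by the one at $y$ shows that $F_Y=F_\emptyset\prod_{\text{boxes}}f_x$. So the steps in $P$ add or remove one box, and the Young diagrams form a height graph. For every $S\subset\Omega$ we obtain a solution with the three free parameters $\eta$, $\lambda$ and $\tau$.

\subsection*{The critical limit}

In the unrestricted models or on Young diagrams, take $T=\{0,\tau/2\}$, $\sigma=1$ and $l=m=0$, with $\eta$ and $P$ real. Give colour 2 to the vacancy $\tau/2$ and colour 1 to all other steps. Let $\tau\to i\infty$. Then $\zeta(u)\to\pi\cot\pi u$, and for real $x$,
\[
\Phi(x,u)\to\pi(\cot\pi x+\cot\pi u),\quad
\Phi(x+\tfrac\tau2,u)\to\frac{\pi}{\sin\pi u},\quad
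\psi(x+\tfrac\tau2)\to\frac{\pi^2}{\sin^2\pi\eta}.
\]
At $\omega=\tau/2$, Eq.~(\ref{F}) gives $G(t)\to\pi/\sin2\pi t+\pi/\sin\pi\eta$, so $\kappa\to\pi/\sin\pi\eta$. Choose the roots $r$ continuously in $\tau$, with limit $\pi/\sin\pi\eta$ for mixed colours. Then $R(u)/\pi$ tends to an expression of the form (\ref{trig}). In it the $e^{ab}$ are the colour components of $E$, and $H$ is a constant operator of colour 1.

Define $b^\pm=\sin\pi\eta\,\big(H\pm i(p^{11}-e^{11})\big)$, so that (\ref{skein}) holds. As $u\to\mp i\infty$, the expression (\ref{trig}) tends to $(b^\pm+b^{12}+b^{21}+p^{22})/\sin\pi\eta$. In these limits, (P4) and (\ref{YBA}) become the coloured braid relations, and (P3) becomes the rule for sliding a strand across a cap or cup.

It remains to check loops and twists. Let $U^1$ be the cup of colour 1, and let $\ell$ be the sum of $\gamma$ over the steps of colour 1. The two colour components of $R(-\lambda)U=0$, which follows from (P4), give
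\[
\ell=1-\frac{\sin2\pi\lambda}{\sin\pi\eta},\qquad HU^1=(1-\ell)\cot2\pi\lambda\;U^1 .
\]
Hence $b^\pm U^1=e^{\pm2\pi i\lambda}U^1$, and the same holds for caps.

The limit is therefore Grimm's Baxterisation in a representation of the dilute BWM algebra. The unrestricted model with all $\eta_i=\eta$ has $\lambda=-n\eta$, the value for $D^{(2)}_{n+1}$. On Young diagrams $\lambda=-\xi$ is free.

\section{Summary and Outlook}

The Baxterisation of the dilute BWM algebra has been extended to an elliptic face operator with up to four kinds of vacancies. The operator is built from the poles of a solution of $F(y)F(-y)=\wp(\eta)-\wp(2y)$. Conversely, quasi-periodicity, the two poles, crossing and inversion force this description on every non-degenerate model. One proof of the Yang--Baxter equation covers the known series, the new unrestricted and restricted ones, and their graded versions.

Unlike (\ref{trig}), the elliptic weights depend on the steps. They are defined on path spaces, and we do not obtain them for arbitrary representations of the dilute algebra. Theorem~\ref{conv}(b) leaves aside degenerate labellings. It also does not decide which other factorisations of the exchange weights solve (\ref{YBA}).

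We have not looked for regimes in which the new restricted models have positive weights, nor computed their local height probabilities. In the dilute A models the nome can act as a symmetry-breaking field \cite{WNS}. It is natural to ask which perturbation it describes when there are three or four vacancies.

Finally, we expect some of the new series to be related to twists by affine diagram automorphisms, as orthogonal counterparts of the models in \cite{LOSZ}. We have not established this relation.

\end{document}
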